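\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\jx}{\langle x\rangle}

\title[A short proof of the diffusion phenomenon]{A short proof of the diffusion phenomenon for the wave equation with space-dependent damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wakasugi proved that solutions of $u_{tt}-\Delta u+\jx^{-\alpha}u_t=0$ in $\R^n$ are asymptotic in $L^2$ to solutions of the corresponding heat equation. We give a short, self-contained proof for all $n\ge1$ and $0\le\alpha<1$. It consists of one first-order energy inequality with one explicit weight, applied twice.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$, $0\le\alpha<1$, $\jx=(1+|x|^2)^{1/2}$ and $a(x)=\jx^{-\alpha}$. Let $u_0,u_1\in C_0^\infty(\R^n)$ be real-valued and supported in $\{|x|\le L\}$. We compare the solution of
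\[
 u_{tt}+au_t-\Delta u=0,\qquad (u,u_t)(0)=(u_0,u_1),
\]
with the (bounded, classical) solution of
\[
 av_t-\Delta v=0,\qquad v(0)=v_0:=u_0+u_1/a .
\]

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $t\ge0$,
\begin{equation}\label{rate}
 \|u(t)-v(t)\|_{L^2(\R^n)}\le C(1+t)^{-\frac{n-2\alpha}{2(2-\alpha)}-\frac{(1-\alpha)^2}{2-\alpha}+\varepsilon}.
\end{equation}
In particular, $\|u(t)-v(t)\|_{L^2(\R^n)}=o\big(t^{-\frac{n-2\alpha}{2(2-\alpha)}}\big)$ as $t\to\infty$.
\end{theorem}

The last assertion is the main theorem of Wakasugi \cite[Theorem 1.1]{W}, under the same hypotheses. Our contribution is the proof.

\subsection*{Previous proofs}
We know of two approaches.

The first treats $u_{tt}$ as a source in the heat equation and splits the Duhamel integral into three terms. In \cite{W} this requires weighted estimates for $u$, $u_t$, $u_{tt}$ and $u_{ttt}$, estimates for the heat flow started at an arbitrary time, and a lemma on decay outside parabolic regions. Sobajima and Wakasugi \cite{SW16,SW17} streamlined the argument and extended it to more general damping in exterior domains with $n\ge2$. They still need higher-order energy estimates, and they use $L^1$--$L^2$ bounds for the heat semigroup, obtained from the Beurling--Deny criteria and weighted Gagliardo--Nirenberg inequalities. The best remainder estimate we know is \cite[Theorem 1.1]{SW16}. It gains a factor $t^{-2(1-\alpha)/(2-\alpha)+\varepsilon}$ over the decay rate of the heat flow in $L^2(a\,dx)$.

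The second approach, due to Sobajima and Wakasugi \cite{SW23} following Sobajima \cite{S}, is structurally the simplest. It writes $u-v$ as the time derivative of a solution of an inhomogeneous damped wave equation, and it leads to higher-order expansions. The auxiliary solution is not compactly supported. It is therefore estimated with the polynomial weights of \cite{SW19,SW21}, which come from supersolutions built out of Kummer's confluent hypergeometric functions. The heat and wave estimates are proved separately. The first-order case of \cite[Theorem 1.1]{SW23} gains $t^{-(1-\alpha)/(2-\alpha)+\varepsilon}$ in $L^2$. It assumes $3\alpha<n$, so it does not cover the full range of Wakasugi's theorem when $n=1,2$.

There are also abstract results. That of \cite{Ny} requires damping bounded below by a positive constant. Those of \cite{KLT} give the dimension-independent rates $t^{-1}$ and $t^{-2}$ under resolvent hypotheses.

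\subsection*{What is new}
We reduce the theorem to a single inequality, Lemma~\ref{lem}, which is proved for the heat and wave equations at once. Three observations make this possible. Here $e^\psi$ is the usual Gaussian-type weight, taken with its exact constant.
\begin{enumerate}
\item For the wave equation we replace $a$ by $b=a-\psi_t$ in the functionals. This cancels the cross term $\psi_tuu_t$, which \cite{W,SW16,SW17} absorb by perturbing the weight and using finite propagation speed. Moreover $b\gtrsim t^{-\alpha}$ on all of $\R^n$ for large $t$. So the elementary weight works without a support condition, and no special functions are needed.
\item The inequality $1/b\lesssim t^{2\alpha}a$ turns the dissipation of the heat equation directly into a bound for the source of the wave equation, in the same weighted space. The loss $t^{2\alpha}$ is affordable because $(1-\alpha)^2>0$.
\item The lemma allows negative time exponents, so low dimensions need no separate treatment.
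\end{enumerate}
The proof of Theorem~\ref{main} (Sections~\ref{s2} and~\ref{s3}) uses no higher-order energy estimate, no Duhamel formula, no semigroup bound and no decay estimate for $u$ itself. Section~\ref{s4} is not needed for it. There we show that the same lemma also gives the better rate of \cite{SW16}, on $\R^n$ and for every $n\ge1$.

We borrow the following ideas. The decomposition $u-v=w_t$ is that of \cite{S,SW23}; see \cite{IN} for an earlier use of integration in time in this subject. The weight comes from \cite{I,TY,Ni}. Combining the two standard multipliers with the Hardy-type inequality \eqref{hardy} follows \cite{SW16,SW17}.

No result of these papers is used. We assume only three textbook facts \cite[\S\S7.1--7.2]{Ev}: $u$ is smooth and vanishes for $|x|>L+t$; the Dirichlet problem for $aV_t=\Delta V$ in a ball $B$, with initial value in $C_0^\infty(B)$, has a solution smooth on $[0,\infty)\times\overline B$; and the weak parabolic maximum principle holds.

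\section{One energy inequality}\label{s2}

For a parameter $t_0\ge1$ put
\[
 T=t+t_0,\qquad m=\frac{n-\alpha}{2-\alpha}>0,\qquad
 \psi=\frac{\jx^{2-\alpha}}{(2-\alpha)^2\,T},\qquad
 p=-\psi_t=\frac{a\jx^2}{(2-\alpha)^2\,T^2}.
\]
We have $\nabla\psi=\frac{ax}{(2-\alpha)T}$ and $\operatorname{div}(ax)=a\,(n-\alpha|x|^2\jx^{-2})$. Hence
\begin{equation}\label{weight}
 |\nabla\psi|^2\le ap,\qquad \Delta\psi\ge ma/T,\qquad p_t\le0 .
\end{equation}
Also, with $s=\jx/(2T)$, the inequality $1+s^2\ge s^{2\alpha}$ gives
\begin{equation}\label{ab}
 (a+p)^2\ \ge\ a(a+p)\ \ge\ a^2(1+s^2)\ \ge\ (2T)^{-2\alpha}.
\end{equation}

We work in a ball $B$, so that all integrals are finite. Write $d\mu=e^\psi dx$, and let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(B,d\mu)$. If $z$ is smooth and vanishes on $\partial B$, then
\[
 0\le\|\nabla z+z\nabla\psi\|^2
 =\|\nabla z\|^2+\int_B\nabla(z^2e^\psi)\cdot\nabla\psi\,dx
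 =\|\nabla z\|^2-\int_B z^2\Delta\psi\,d\mu .
\]
By \eqref{weight}, therefore,
\begin{equation}\label{hardy}
 \|\sqrt a\,z\|^2\le (T/m)\,\|\nabla z\|^2 .
\end{equation}

\begin{lemma}\label{lem}
Let $\sigma\in\{0,1\}$, and let $z\in C^\infty([0,\tau]\times\overline B)$ vanish on $\partial B$ and satisfy
\[
 \sigma z_{tt}+az_t-\Delta z=F .
\]
Put $b=a+\sigma p$ and
\[
 E=\|\nabla z\|^2+\sigma\|z_t\|^2,\quad N=E+\sigma\|pz\|^2,\quad
 D=\|\sqrt b\,z_t\|^2,\quad G=\|F/\sqrt b\|^2 .
\]
For every real $\beta<m$ there are $t_1$ and $C$, depending only on $n,\alpha,\beta$, such that for $t_0\ge t_1$
\begin{equation}\label{energy}
 (\tau+t_0)^{\beta+1}E(\tau)+\int_0^\tau T^{\beta+1}D\,dt
 \le C\,t_0^{\beta+1}N(0)+C\int_0^\tau T^{\beta+1}G\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\|\sqrt b\,z\|^2+2\sigma(z,z_t)$. We differentiate $E$ and $M$ using
\[
 \frac{d}{dt}\int f\,d\mu=\int(f_t-pf)\,d\mu,\qquad
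 (\Delta z,g)=-\int\nabla z\cdot(\nabla g+g\nabla\psi)\,d\mu\quad(g=z,\ z_t).
\]
In $M'$ the terms $\pm2\sigma p\,zz_t$ cancel, by the choice of $b$. We obtain
\begin{align*}
 E'&=2(F,z_t)-D-\int\big[az_t^2+2z_t\nabla\psi\cdot\nabla z+p|\nabla z|^2\big]d\mu,\\
 M'&=2(F+\Delta z,z)+2\sigma\|z_t\|^2+\int(\sigma p_t-pb)z^2\,d\mu\\
 &\le 2(F,z)+3\sigma\|z_t\|^2-N-\int\big[|\nabla z|^2+2z\nabla\psi\cdot\nabla z+apz^2\big]d\mu .
\end{align*}
Both brackets are nonnegative, because $|\nabla\psi|^2\le ap$.

Let $\eta\in(0,1/9)$, to be fixed below, and put $K=(m^{-1/2}+2\eta^{1/2})^2$. Take $t_0\ge t_1:=(2/\eta)^{1/(1-\alpha)}$. Then \eqref{ab} gives
\begin{equation}\label{small}
 \sigma\le\eta\,Tb .
\end{equation}
Since $\sqrt b\le\sqrt a+\sigma p/\sqrt b$, it follows from \eqref{hardy} and \eqref{small} that
\begin{equation}\label{bz}
 \|\sqrt b\,z\|+\sigma\|z_t/\sqrt b\|
 \le\sqrt{T/m}\,\|\nabla z\|+\sigma\sqrt{\eta T}\,\big(\|pz\|+\|z_t\|\big)
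 \le\sqrt{KTN}.
\end{equation}
Now $M=\|\sqrt b\,z+\sigma z_t/\sqrt b\|^2-\sigma\|z_t/\sqrt b\|^2$, so $-\eta TE\le M\le KTN$. Thus the functional $H=M+8\eta TE$ satisfies
\begin{equation}\label{H}
 7\eta\,TE\le H\le(K+8\eta)\,TN .
\end{equation}
By Young's inequality, \eqref{small} and \eqref{bz}, the formulas for $E'$ and $M'$ give
\[
 E'\le-\tfrac12D+2G,\qquad M'\le-(1-\eta)N+3\eta TD+(K/\eta)\,TG .
\]
Since $E\le N$, we conclude that
\[
 H'+(1-9\eta)N+\eta TD\le(K/\eta+16\eta)\,TG .
\]
The ratio $(1-9\eta)/(K+8\eta)$ tends to $m$ as $\eta\to0$. Fix $\eta$ so that it exceeds $\beta$. By \eqref{H} we have $H\ge0$ and $(1-9\eta)N\ge\beta H/T$, whence
\[
 (T^\beta H)'+\eta\,T^{\beta+1}D\le C\,T^{\beta+1}G .
\]
Integrating over $[0,\tau]$ and using \eqref{H} at both ends gives \eqref{energy}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Put $\gamma=m-2\varepsilon$. Fix $t_0$ so large that Lemma~\ref{lem} applies with $\beta=\gamma$ and with $\beta=\gamma-2\alpha$. Let $\tau>0$, $R>L+\tau$ and $B=\{|x|<R\}$. Let $V$ solve $aV_t=\Delta V$ in $B$, with $V(0)=v_0$ and $V=0$ on $\partial B$. The constants below do not depend on $\tau$ or $R$, because all initial values are fixed functions supported in $\{|x|\le L\}$.

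\emph{First application.} The lemma with $z=V$, $\sigma=0$, $F=0$ and $\beta=\gamma$ gives
\begin{equation}\label{heat}
 \int_0^\tau T^{\gamma+1}\|\sqrt a\,V_t\|^2\,dt\le C .
\end{equation}

\emph{Second application.} Put $w(t)=\int_0^t(u-V)(s)\,ds$. This function vanishes on $\partial B$ for $t\le\tau$. By the equations for $u$ and $V$, the function $u_t+aw_t-\Delta w$ is independent of $t$. At $t=0$ it equals $u_1+a(u_0-v_0)=0$. Since $u_t=w_{tt}+V_t$, this says that
\[
 w_{tt}+aw_t-\Delta w=-V_t,\qquad (w,w_t)(0)=(0,-u_1/a).
\]
Apply the lemma with $z=w$, $\sigma=1$, $F=-V_t$ and $\beta=\gamma-2\alpha$. By \eqref{ab},
\[
 G=\int\frac{V_t^2}{a+p}\,d\mu\le(2T)^{2\alpha}\|\sqrt a\,V_t\|^2 ,
\]
so \eqref{heat} bounds the right side of \eqref{energy}. As $w_t=u-V$ and $e^\psi\ge1$, we get
\begin{equation}\label{ball}
 \int_B|u-V|^2(\tau,x)\,dx\le E(\tau)\le C(1+\tau)^{-(m+1-2\alpha)+2\varepsilon}.
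\end{equation}
This is the square of the rate in \eqref{rate}, because
\[
 m+1-2\alpha=\frac{n-2\alpha}{2-\alpha}+\frac{2(1-\alpha)^2}{2-\alpha}.
\]

\emph{The limit $R\to\infty$.} The positive function $h=\jx^{2-\alpha}+2nt$ satisfies $ah_t\ge\Delta h$, and $h\ge R^{2-\alpha}$ on $\partial B$. The difference $v-V$ vanishes at $t=0$ and equals $v$ on $\partial B$. By the maximum principle,
\[
 |v-V|\le R^{\alpha-2}\,h\,\sup_{[0,\tau]\times\R^n}|v|\qquad\text{on }[0,\tau]\times B .
\]
So $V\to v$ pointwise as $R\to\infty$, and Fatou's lemma turns \eqref{ball} into \eqref{rate}. Taking $\varepsilon<(1-\alpha)^2/(2-\alpha)$ gives the last assertion of the theorem. \qed

\section{Complement: a better rate from the same lemma}\label{s4}

\begin{proposition}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $t\ge0$,
\begin{align*}
 \|\sqrt a\,(u-v)(t)\|_{L^2(\R^n)}&\le C(1+t)^{-\frac{n-\alpha}{2(2-\alpha)}-\frac{2(1-\alpha)}{2-\alpha}+\varepsilon},\\
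 \|(u-v)(t)\|_{L^2(\R^n)}&\le C(1+t)^{-\frac{n-2\alpha}{2(2-\alpha)}-\frac{2(1-\alpha)}{2-\alpha}+\varepsilon}.
\end{align*}
\end{proposition}

\begin{proof}
We begin with two remarks on Lemma~\ref{lem}.

First, for $0<\theta\le1$, both the lemma and \eqref{hardy} remain true with $(\psi,p,m)$ replaced by $(\theta\psi,\theta p,\theta m)$, the constants now depending also on $\theta$. Indeed, their proofs use only \eqref{weight} and \eqref{small}. The former is preserved. The latter holds for large $t_0$, since $a+\theta p\ge\theta(2T)^{-\alpha}$.

Second, if $z$ is as in the lemma, then $Z=Tz_t$ vanishes on $\partial B$ and solves the same equation with source
\[
 \widetilde F=TF_t+az_t+2\sigma(Z_t-z_t)/T .
\]
Put $\delta=\sup_{t\ge0,\,x\in\R^n}2\sigma/(Tb)$, which tends to $0$ as $t_0\to\infty$. Then
\[
 \|\widetilde F/\sqrt b\|\le T\|F_t/\sqrt b\|+(1+\delta)\|\sqrt b\,z_t\|+\delta\|\sqrt b\,Z_t\| .
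\]
Apply \eqref{energy} to $Z$. Its constant $C$ is independent of $t_0$, so for large $t_0$ the contribution of the last term is absorbed by the left side. The contribution of the middle term is bounded by \eqref{energy} for $z$. Since $Tz_{tt}=Z_t-z_t$, we obtain
\begin{multline}\label{second}
 (\tau+t_0)^{\beta+3}\|\nabla z_t(\tau)\|^2
 +\int_0^\tau T^{\beta+1}\!\int b\,(z_t^2+T^2z_{tt}^2)\,d\mu\,dt\\
 \le C_0+C\int_0^\tau T^{\beta+1}\!\int\frac{F^2+T^2F_t^2}{b}\,d\mu\,dt .
\end{multline}
Here $d\mu=e^{\theta\psi}dx$, $b=a+\sigma\theta p$ and $\beta<\theta m$. The constant $C_0$ depends only on the parameters and on the initial values of $z$, $z_t$ and $\sigma z_{tt}$.

Now take $\gamma=m-2\varepsilon$, $V$ and $w$ as in Section~\ref{s3}. The initial values $V_t(0)=\Delta v_0/a$ and $w_{tt}(0)=u_1-\Delta v_0/a$ do not depend on $R$. Choose $\theta\in(0,1)$ with $\gamma<\theta m$, fix $t_0$ large, and put $\kappa=\alpha/(2-\alpha)$. From $1/a=((2-\alpha)^2T\psi)^\kappa$ we get
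\begin{equation}\label{trade}
 e^{\theta\psi}/a\le CT^{2\kappa}ae^{\psi},\qquad 1\le CT^\kappa ae^{\theta\psi}.
\end{equation}
Inequality \eqref{second} for $V$, with weight $e^\psi$ and $\beta=\gamma$, gives
\[
 \int_0^\tau T^{\gamma+1}\int_B a\,(V_t^2+T^2V_{tt}^2)\,e^\psi dx\,dt\le C .
\]
By the first part of \eqref{trade}, this bounds the right side of \eqref{second} for $w$, with weight $e^{\theta\psi}$ and $\beta=\gamma-2\kappa$. Applying \eqref{hardy} to $w_t=u-V$, we find at $t=\tau$
\[
 \int_B a\,|u-V|^2e^{\theta\psi}dx
 \le\frac{T}{\theta m}\int_B|\nabla w_t|^2e^{\theta\psi}dx
 \le CT^{-\gamma-2(1-\kappa)}.
\]
By the second part of \eqref{trade}, also $\int_B|u-V|^2dx\le CT^{\kappa-\gamma-2(1-\kappa)}$. Let $R\to\infty$ as before. Both claims follow, since $1-\kappa=\frac{2(1-\alpha)}{2-\alpha}$ and $m-\kappa=\frac{n-2\alpha}{2-\alpha}$.
\end{proof}

\end{document}
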